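# A Short Proof of the Smoothness Bounds for Deterministic Paging

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many additional page faults can a few edits to a request sequence cause? Reineke and Salinger determined the best and the worst possible behavior of strongly-competitive deterministic paging algorithms, and showed that LRU attains the former and FIFO the latter. We give a short, self-contained proof of this result, with the same constants. Its difficult part is that one edit can multiply the number of faults of FIFO by the cache size $k$. We replace the original recursion over $k$, and its five cases, by one explicit sequence of $4k-2$ requests that works for every $k$.

## 1 Introduction

Competitive analysis, introduced by Sleator and Tarjan [8], assigns the same ratio $k$ to Least-recently-used (LRU) and First-in first-out (FIFO) on a cache of $k$ pages. Reineke and Salinger [7] separated the two by their *smoothness*, which compares an algorithm's faults on two sequences at edit distance $\delta$. An algorithm is $(\alpha,\beta)$-smooth if the edits can raise a fault count $f$ to at most $\alpha f+\beta$.

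Their central result, shown in Table 1, gives a lower and an upper bound on the smoothness of competitive deterministic algorithms. LRU meets the lower bound and FIFO meets the upper bound. We prove all of it from the definitions. The other results of [7], notably those on randomized algorithms, are not treated here.

**Table 1.** The statements proved in this paper. Here $\epsilon>0$ and $\gamma$ are arbitrary.

| Algorithm | Smoothness | In [7] | Here |
|---|---|---|---|
| Deterministic, and demand-paging or competitive | not $(1,\delta(k+1-\epsilon))$ | Thms. 1, 2 | Thm. 1 |
| $c$-competitive with additive constant $\beta$ | $(c,2\delta c+\beta)$ | Thm. 4 | Thm. 2 |
| LRU | $(1,\delta(k+1))$ | Thm. 6 | Thm. 3 |
| FIFO | $(k,2\delta k)$, but not $(k-\epsilon,\gamma)$ even for $\delta=1$ | Thm. 8 | Thm. 4 |

Most of the work lies in the last row. As observed in [7], it suffices to find two sequences at distance one that leave FIFO with the same pages in opposite orders. There, they are built by induction on $k$, with separate base cases for $k=2$ and $k=3$. The inductive step simulates the smaller cache by interspersing requests to an extra page. That page may end up misplaced, and five cases, several of which feed into one another, repair its position.

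Our contribution is to write such a pair down directly (Lemma 3). A short preparation puts the odd pages into one cache and the even pages into the other. The palindrome $1,2,\dots,k,\dots,2,1$ then produces the two opposite orders. One table of five rows covers every $k\ge1$.

We also remove the case distinctions from the analyses of LRU and of the optimal offline algorithm. The argument for the general lower bound is already short, and we keep it.

## 2 Related Work

### 2.1 Smoothness and Pairs of Caches

The closest work is [7]. Our theorem numbers and comparisons refer to its arXiv version; we have not consulted the text of the journal version. We know of no other proof of the FIFO bound. From [7] we take the definitions, the chaining of edits (Lemma 1), the adversary in Theorem 1, the deduction of Theorem 2 from the smoothness of the optimum, and the repeated round in Theorem 4. Each of these steps is proved below.

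Reineke and Grund [6] compare two runs that start in different cache states. In timing analysis, an initial difference with unbounded consequences is called a domino effect; see Berg [1]. Smoothness adds the requirement that the two states arise from a single edit, and Lemma 3 is needed to meet it.

Steering two caches into a suitable pair of states and then repeating a pattern is an established method. Fornai and Iványi [4] apply it to FIFO caches of different sizes to show that Belady's anomaly is unbounded. Cañones, Köpf, and Reineke [3] repeat cycles of pairs of configurations, up to renaming, to compare the timing leakage of two algorithms.

### 2.2 The Paging Model

A cache has room for $k\ge1$ pages and starts empty. A request to a cached page is a *hit*. Any other request is a *fault* and loads the requested page. Pages are loaded in no other way. We write $A(\sigma)$ for the number of faults of algorithm $A$ on sequence $\sigma$. An algorithm is *demand paging* if it evicts only to make room for the page being loaded.

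Let OPT be an optimal offline algorithm. We call $A$ *$c$-competitive with additive constant $\beta$* if $A(\sigma)\le c\cdot\mathrm{OPT}(\sigma)+\beta$ for all $\sigma$, and *competitive* if such constants exist. The least ratio available to deterministic online algorithms is $k$ [8], and those that achieve it are *strongly competitive*. LRU and FIFO are both demand paging and strongly competitive. LRU evicts the page whose latest request is oldest, and FIFO evicts the page that has been cached longest.

## 3 Smoothness of Paging Algorithms

Let $\Delta(\sigma,\sigma')$ be the least number of insertions, deletions, and substitutions of single requests that turn $\sigma$ into $\sigma'$.

**Definition 1 (Smoothness [7]).** Algorithm $A$ is *$(\alpha,\beta,\delta)$-smooth* if $\Delta(\sigma,\sigma')\le\delta$ implies
$$A(\sigma')\le\alpha\cdot A(\sigma)+\beta .$$
For functions $\alpha,\beta$ of $\delta$, it is *$(\alpha,\beta)$-smooth* if this inequality holds for all $\sigma,\sigma'$, with $\alpha$ and $\beta$ evaluated at $\delta=\Delta(\sigma,\sigma')$.

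**Lemma 1.** *If $A$ is $(1,\beta,\delta)$-smooth, then it is $(1,m\beta,m\delta)$-smooth for every integer $m\ge1$.*

*Proof.* Split the edits into $m$ groups of at most $\delta$ each, and add up the $m$ inequalities. ∎

## 4 Smoothness of Deterministic Algorithms

### 4.1 Bounds for Classes of Algorithms

**Theorem 1 (Lower bound for demand-paging or competitive algorithms).** *Let $A$ be a deterministic online algorithm that is demand paging or competitive. If $A$ is $(1,\beta,\delta)$-smooth for an integer $\delta\ge1$, then $\beta\ge\delta(k+1)$. In particular, $A$ is not $(1,\delta(k+1-\epsilon))$-smooth for any $\epsilon>0$.*

*Proof.* Under either hypothesis there is a constant $b$ such that $A$ faults at most $b$ times on every sequence with at most $k$ distinct pages.

Fix $k+1$ pages, and build $\sigma'$ of length $m\delta(k+1)$ by always requesting one that $A$ does not hold. One of the $k+1$ pages occurs at most $m\delta$ times. Deleting its occurrences gives a sequence $\sigma$ with $A(\sigma)\le b$. By Lemma 1,
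$$m\delta(k+1)=A(\sigma')\le b+m\beta .$$
Divide by $m$ and let $m\to\infty$. ∎

The upper bound comes from the smoothness of OPT. We prove the latter with a standard potential function, the number of pages that one cache holds and another lacks (cf. [2]).

**Lemma 2 (Smoothness of OPT).** *OPT is $(1,2\delta)$-smooth.*

*Proof.* Fix $\delta$ edits that turn $\sigma$ into $\sigma'$, and pair each untouched request of $\sigma$ with its copy in $\sigma'$. At most $\delta$ requests of $\sigma'$ are unpaired.

Run OPT on $\sigma$ with cache $C$, and a demand-paging offline algorithm $B$ on $\sigma'$ with cache $D$. Interleave the runs so that $B$ serves each paired request immediately after OPT serves its partner. When $B$ has to evict, it chooses a page outside $C$ if there is one. Let $\Phi=|C\setminus D|$, which starts at zero.

A step of OPT raises $\Phi$ by at most the cost of that step. An unpaired request of $\sigma'$ costs $B$ at most one fault and raises $\Phi$ by at most one. If $B$ faults on a paired request, the requested page lies in $C\setminus D$. Then $D$ either has room or contains a page outside $C$, so $\Phi$ drops by one and pays for the fault. Summing and using $\Phi\ge0$ gives
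$$\mathrm{OPT}(\sigma')\le B(\sigma')\le \mathrm{OPT}(\sigma)+2\delta. \qquad ∎$$

**Theorem 2 (Upper bound for competitive algorithms).** *If $A$ is $c$-competitive with additive constant $\beta$, then $A$ is $(c,2\delta c+\beta)$-smooth.*

*Proof.* By Lemma 2 and the optimality of OPT,
$$A(\sigma')\le c\cdot\mathrm{OPT}(\sigma')+\beta\le c\,(\mathrm{OPT}(\sigma)+2\delta)+\beta\le c\cdot A(\sigma)+2\delta c+\beta. \qquad ∎$$

### 4.2 Smoothness of LRU and FIFO

We first show that LRU attains the lower bound.

**Theorem 3 (Smoothness of LRU).** *LRU is $(1,\delta(k+1))$-smooth, and the additive term cannot be reduced.*

*Proof.* Under LRU, a repeated request to a page hits exactly if fewer than $k$ distinct other pages were requested since the previous request to it [5].

Two sequences at distance one have the form $\sigma=uxv$ and $\sigma'=ux'v$, where each of $x,x'$ is one request or empty. The two runs agree on $u$. They also agree on every request in $v$ whose page occurred earlier in $v$. The first request to a page within $v$ can hit in the run on $\sigma$ only if that page is cached when $v$ begins. So at most $k$ hits in $v$ turn into faults, and $x'$ adds at most one more fault.

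Thus LRU is $(1,k+1,1)$-smooth. Lemma 1 gives the bound for all $\delta$, and Theorem 1 shows that it is tight. ∎

We now turn to FIFO. Its *configuration* is the word that lists the cached pages in the order of loading, **oldest on the left**. A hit changes nothing. A fault on a full cache deletes the first letter and appends the requested page. We write $w^R$ for the reverse of a word $w$, and $\langle w\rangle$ for its last $k$ letters.

To see the idea, send the palindrome $1,\dots,k,\dots,1$ to two caches. Suppose that on the way up one cache loads the even pages and the other the odd pages, that both load $k$, and that their roles are exchanged on the way down. Then their lists of loaded pages are mirror images. FIFO performs this exchange of roles by itself: while a cache loads the pages it lacked, it pushes out the ones it had.

**Lemma 3 (One insertion reverses the cache).** *For every $k\ge1$ there are sequences $\rho$ and $\rho'$, differing by one insertion, after which the configurations of FIFO have length $k$ and are reverses of each other.*

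*Proof.* Let $E=2,4,\dots$ and $O=1,3,\dots$ list the even and the odd members of $\{1,\dots,k-1\}$ in increasing order. Their lengths $e$ and $o$, which may be zero, satisfy
$$e+o+1=k\qquad\text{and}\qquad 2o\le k\le 2o+1 .$$
Take $o+2$ distinct pages outside $\{1,\dots,k\}$. Call two of them $p$ and $q$, and let the word $X$ list the other $o$. Define
$$
\begin{aligned}
\rho&=EqO\cdot \phantom{p}E\cdot X\cdot(1,2,\dots,k)\cdot(k-1,\dots,2,1),\\
\rho'&=EqO\cdot pE\cdot X\cdot(1,2,\dots,k)\cdot(k-1,\dots,2,1).
\end{aligned}
$$
We claim that the five blocks lead to the following configurations.

| Block | Requests | Left cache (run on $\rho$) | Right cache (run on $\rho'$) |
|---|---|---|---|
| 1 | $EqO$ | $E\,q\,O$ | $E\,q\,O$ |
| 2 | $E$, respectively $pE$ | $E\,q\,O$ | $O\,p\,E$ |
| 3 | $X$ | $\langle q\,O\,X\rangle$ | $p\,E\,X$ |
| 4 | $1,\dots,k$ | $X\,E\,k$ | $\langle X\,O\,k\rangle$ |
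| 5 | $k-1,\dots,1$ | $E\,k\,O^R$ | $O\,k\,E^R$ |

*Blocks 1 and 3* request only new pages, which both caches append.

*Block 2.* On the left, all requests hit. On the right, $p$ evicts the first letter of $Eq$. Each page of $E$ is then requested just after its eviction, and evicts the next letter of $Eq$.

*Block 4.* At the start, the left cache holds all of $O$, since $2o\le k$, and no page of $Ek$. The right cache holds all of $E$ and no page of $Ok$. The initially absent pages fault.

The initially present pages hit, as we see by going through the requests in order. On the left, page $2j-1$ of $O$ starts in position at least $j$, and only the $j-1$ faults on $2,4,\dots,2j-2$ precede its request. On the right, page $2j$ of $E$ starts in position $j+1$, and only the $j$ faults on $1,3,\dots,2j-1$ precede its request. So the left cache appends $Ek$ and the right cache appends $Ok$. The fourth row follows because $|XEk|=k\le|XOk|$.

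*Block 5.* On the left, $Ek$ is preceded by $o$ pages of $X$. The $o$ faults on $O^R$ evict exactly these, so all requests to $E$ hit. On the right, $Ok$ is preceded by $e$ pages of $X$. The $e$ faults on $E^R$ evict exactly these, so all requests to $O$ hit.

This proves the claim, and $(E\,k\,O^R)^R=O\,k\,E^R$. ∎

For example, for $k=5$ the sequence
$$2,4,q,1,3,\ [p],\ 2,4,\ x_1,x_2,\ 1,2,3,4,5,4,3,2,1$$
ends in configuration $2\,4\,5\,3\,1$ without the request to $p$, and in $1\,3\,5\,4\,2$ with it.

**Theorem 4 (Smoothness of FIFO).** *FIFO is $(k,2\delta k)$-smooth, but there are no $\epsilon>0$ and $\gamma$ for which it is $(k-\epsilon,\gamma,1)$-smooth.*

*Proof.* For the upper bound we recall why $\mathrm{FIFO}(\sigma)\le k\cdot\mathrm{OPT}(\sigma)$ [8]. Start a new piece of $\sigma$ at each fault of OPT. This gives $\mathrm{OPT}(\sigma)$ pieces, each with at most $k$ distinct pages. Any $k+1$ consecutive faults of FIFO are on distinct pages, so FIFO faults at most $k$ times per piece. Theorem 2 now applies with $c=k$ and $\beta=0$.

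For the lower bound, let $a_1\cdots a_k$ and $a_k\cdots a_1$ be the configurations after the sequences $\rho$ and $\rho'$ of Lemma 3. Extend both sequences by the round
$$y,\ a_k,\ a_{k-1},\ \dots,\ a_2,$$
where $y$ is a new page. The first cache faults only on $y$ and ends in $a_2\cdots a_k\,y$. In the second cache, each request after $y$ asks for the page just evicted. It therefore faults $k$ times and ends in $y\,a_k\cdots a_2$.

The two configurations are again reverses of each other, so we can continue in the same way. After $n$ rounds we have sequences $\sigma_n,\sigma'_n$ at distance one with
$$\mathrm{FIFO}(\sigma_n)=\mathrm{FIFO}(\rho)+n,\qquad \mathrm{FIFO}(\sigma_n')=\mathrm{FIFO}(\rho')+kn .$$
Hence $\mathrm{FIFO}(\sigma'_n)-(k-\epsilon)\,\mathrm{FIFO}(\sigma_n)$ equals $\epsilon n$ plus a constant, and exceeds $\gamma$ for large $n$. ∎

## 5 Discussion

Theorems 1 to 4 establish every entry of Table 1. The proofs also show where LRU and FIFO differ. Under LRU, an edit can affect only the next request to each page. Under FIFO, hits do not repair differences in order, and one extra request in a sequence of length $4k-2$ can reverse the whole cache.

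The factor $k$ for FIFO arises from each kind of edit on its own. For a deletion, exchange $\rho$ and $\rho'$ in the proof of Theorem 4. For a substitution, let $\rho$ repeat its previous request at the place where $\rho'$ requests $p$. That request is a hit and changes nothing.

Our sequence $\rho'$ uses $k+\lfloor k/2\rfloor+2$ distinct pages. We leave open whether a reversal can be reached in $O(k)$ requests with only $k+O(1)$ pages.
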